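\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\kron}{\mathsf{K}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\lp}{\mathrm{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\intd}{\,\mathsf{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\epsilon}{\varepsilon}

\title{An elementary proof of quasi-disjointness\\ for measurably distal group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

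\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Moreira, Richter and Robertson that a measurably distal action of a countable group is quasi-disjoint from all measure preserving actions of that group.
Its only substantial step combines the Gram--Schmidt process, the Cauchy--Schwarz inequality and one Haar average.
We also show that a system quasi-disjoint from itself is quasi-disjoint from every system.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a countable group $G$.
A \define{$G$ system} $\X=(X,T,\mu_X)$ consists of a compact metric space $X$, an action $T$ of $G$ on $X$ by homeomorphisms, and a Borel probability measure $\mu_X$ preserved by $T$.
A \define{joining} of $\X$ with a second system $\Y=(Y,S,\mu_Y)$ is a $T\times S$ invariant probability measure on $X\times Y$ with marginals $\mu_X$ and $\mu_Y$.
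Following Furstenberg~\cite{Fur67}, the two systems are \define{disjoint} when they have no joining besides $\mu_X\otimes\mu_Y$.

The most visible obstructions to disjointness come from \define{almost periodic} functions, those whose orbits are relatively compact in $\lp^2$.
They generate the \define{Kronecker factor} $\kron\X$ of $\X$.
Berg~\cite{Ber71,Ber72} showed that two ergodic $\mathbb{Z}$ systems with disjoint Kronecker factors are disjoint as soon as one of them is \define{measurably distal}, meaning that it can be built from the one-point system by group extensions, factors and inverse limits.
He derived this from a finer property, which Moreira, Richter and Robertson~\cite{MRR23} later recast in a form that makes sense for any $G$.

\begin{definition}[{\cite[Definition~1.2]{MRR23}}]
Two $G$ systems $\X$ and $\Y$ are \define{quasi-disjoint} if every joining of $\X$ and $\Y$ whose projection to $\kron\X\times\kron\Y$ is the product measure equals $\mu_X\otimes\mu_Y$.
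\end{definition}

The purpose of this note is to give a simpler proof of their main result, which assumes neither ergodicity of the systems nor amenability of the group.

\begin{theorem}[{\cite[Theorem~1.4]{MRR23}}]
\label{thm:main}
Let $G$ be a countable group.
Every measurably distal $G$ system is quasi-disjoint from every $G$ system.
\end{theorem}

The only earlier proof that we know in this generality is the one in \cite[Section~4]{MRR23}.
Like Berg's, it follows the three operations that generate the distal systems, and two of them take real work.
For group extensions, the joining is smoothed along the compact group to produce invariant Radon--Nikodym derivatives.
These are located using a description of the Kronecker factor of a product, which rests on the de Leeuw--Glicksberg decomposition~\cite{dLG61}, and the smoothing is then removed with an approximate identity.
For factors, the argument builds a relatively independent joining over a Kronecker factor and needs four auxiliary lemmas, as well as the same decomposition.

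We run the induction on a different statement, in which Kronecker factors do not appear.
Given a joining $\lambda$ of $\X$ and $\Y$, write $P_\lambda f$ for the conditional expectation of $f(x)$ given $y$ with respect to $\lambda$.

\begin{theorem}
\label{thm:range}
Let $\X$ be a measurably distal $G$ system, let $\Y$ be any $G$ system, and let $\lambda\neq\mu_X\otimes\mu_Y$ be a joining of $\X$ and $\Y$.
Then there is $f\in\lp^2(X,\mu_X)$ with zero integral such that $P_\lambda f$ is non-zero and almost periodic.
\end{theorem}

Theorem~\ref{thm:main} follows from this in a few lines.
The advantage of Theorem~\ref{thm:range} is that it concerns only the range of $P_\lambda$.
The range does not change when a joining is lifted to an extension of $\X$, so the factor step is immediate.
For group extensions we verify almost periodicity straight from its definition.
If $P_\lambda f$ were not almost periodic, then $n$ translates of $f$ would correlate with $n$ orthonormal functions on $Y$, and one quantity would be both of order at least $n^2$ and of order $n$.
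The proof uses no decomposition of $\lp^2$, no ergodic theorem, no spectral theory, and no information about the invariant functions of $\X\times\Y$.

Several ingredients are borrowed.
The three-step induction is Berg's.
Averaging a joining over the compact group, as in \eqref{eqn:haar} below, goes back to Furstenberg~\cite[Theorem~I.4]{Fur67} and is also the starting point of \cite[Theorem~4.1]{MRR23}.
The conclusion of our Lemma~\ref{lem:key} could be extracted from the proof of that theorem.
The description of joinings by the operators $P_\lambda$ is standard (see \cite{LPT00,Gla03}), and our factor step is the reasoning by which Fr\k{a}czek and Lema\'nczyk~\cite[Lemma~10]{FL10} pass disjointness to Markov quasi-images.
Applying Cauchy--Schwarz to a sum of orthogonal terms is the device behind the inequalities of Bessel and van der Corput; see \cite{FMZ26} for a recent use of the latter in disjointness problems.
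What we add is the choice of inductive statement and the direct proof of Lemma~\ref{lem:key}.

The same point of view gives the following by-product.
For ergodic $\X$ it answers \cite[Question~7.3]{MRR23}, which asks whether being quasi-disjoint from itself is equivalent, for $\X$, to being quasi-disjoint from all ergodic systems.

\begin{theorem}
\label{thm:self}
If a $G$ system $\X$ is quasi-disjoint from itself, then it is quasi-disjoint from every $G$ system.
\end{theorem}

\paragraph{Structure of the paper:}
Section~\ref{sec:prelims} fixes notation.
Section~\ref{sec:deduction} deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:range}, which is proved in Section~\ref{sec:distal}.
Section~\ref{sec:self} contains the proof of Theorem~\ref{thm:self} and is not needed for the rest.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Measure preserving systems}

All functions are real valued.
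We abbreviate $\lp^2(X,\mu_X)$ to $\lp^2(\X)$, write $\|\cdot\|$ for its norm and $\lp^2_0(\X)$ for the subspace of functions with zero integral, and put $T^gf=f\circ T^g$.

A $G$ system $\Z$ is a \define{factor} of $\X$ if there is a measure preserving, equivariant map from an invariant conull subset of $X$ to $Z$.
We use this map to regard $\lp^2(\Z)$ as a subspace of $\lp^2(\X)$.
The orthogonal projection $\E(\cdot\,|\,\Z)$ onto this subspace commutes with the action of $G$.
By definition, $\lp^2(\kron\X)$ is the closed span of the almost periodic functions in $\lp^2(\X)$.

\subsection{Joinings}

For a joining $\lambda$ of $\X$ and $\Y$, the operator $P_\lambda:\lp^2(\X)\to\lp^2(\Y)$ is determined by
\[
\ip{P_\lambda f}{h}=\int f\otimes h\intd\lambda\qquad\big(f\in\lp^2(\X),\ h\in\lp^2(\Y)\big).
\]
Being a conditional expectation, it is a contraction, preserves integrals, and sends bounded functions to bounded functions.
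Invariance of $\lambda$ gives $P_\lambda T^g=S^gP_\lambda$ and $P_\lambda^*S^g=T^gP_\lambda^*$.
Thus $P_\lambda$ and $P_\lambda^*$ map orbits onto orbits, and so they preserve almost periodicity.

Put
\[
V(\lambda)=\{P_\lambda f: f\in\lp^2_0(\X)\}\subset\lp^2_0(\Y).
\]
Then $\lambda=\mu_X\otimes\mu_Y$ if and only if $V(\lambda)=\{0\}$.
If $\Z$ is a factor of $\X$, then $\lambda$ projects to a joining $\lambda_\Z$ of $\Z$ and $\Y$.
Its operator is the restriction of $P_\lambda$ to $\lp^2(\Z)$, so
\begin{equation}
\label{eqn:monotone}
V(\lambda_\Z)\subset V(\lambda).
\end{equation}

\subsection{Distal systems}

We use the definitions of \cite[Section~2]{MRR23}.
Let $\Aut(\X)$ be the group of invertible measure preserving maps of $(X,\mu_X)$ that commute with $T$, taken modulo null sets.
It carries the usual weak topology, in which $l\mapsto f\circ l$ is norm continuous for each $f\in\lp^2(\X)$.
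We call $\X$ a \define{group extension} of its factor $\Z$ if $\lp^2(\Z)$ is the space of $L$ invariant functions for some compact subgroup $L$ of $\Aut(\X)$.
We call $\X$ the \define{inverse limit} of an increasing family of factors $\X_n$ if $\bigcup_n\lp^2(\X_n)$ is dense in $\lp^2(\X)$.
The measurably distal systems form the smallest class containing the one-point system that is closed under group extensions, factors and inverse limits.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:deduction}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:range}]
Let $\X$ be measurably distal and let $\lambda\ne\mu_X\otimes\mu_Y$ be a joining of $\X$ and $\Y$.
Take $f$ as in Theorem~\ref{thm:range}, and put $u=P_\lambda f$ and $v=P_\lambda^*u$.
Both $u$ and $v$ are almost periodic, so $v\otimes u$ is a function on $\kron\X\times\kron\Y$.
Also $v\neq0$, because $\ip{f}{v}=\|u\|^2>0$.
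Since $u$ has zero integral,
\[
\int v\otimes u\intd\lambda=\ip{v}{P_\lambda^*u}=\|v\|^2>0=\int v\intd\mu_X\int u\intd\mu_Y.
\]
Hence the projection of $\lambda$ to $\kron\X\times\kron\Y$ is not the product measure.
\end{proof}

\section{Joinings with measurably distal systems}
\label{sec:distal}

We now prove Theorem~\ref{thm:range}.
Fix $\Y$, and let $\cC$ be the class of $G$ systems $\X$ with the following property: for every joining $\lambda$ of $\X$ and $\Y$, the space $V(\lambda)$ either is $\{0\}$ or contains a non-zero almost periodic function.
We must show that $\cC$ contains every measurably distal system.
It contains the one-point system, so the three propositions below suffice.

\subsection{The property lifts through group extensions}

\begin{proposition}
\label{prop:group}
If $\X$ is a group extension of $\Z$ and $\Z\in\cC$, then $\X\in\cC$.
\end{proposition}

All of the work is in the next lemma.

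\begin{lemma}
\label{lem:key}
Let $\X$ be a group extension of $\Z$, and let $\lambda$ be a joining of $\X$ and $\Y$ with $\lambda_\Z=\mu_Z\otimes\mu_Y$.
Then $P_\lambda f$ is almost periodic for every bounded $f\in\lp^2(\X)$.
\end{lemma}

\begin{proof}
Let $L$ be the compact group defining the extension and let $m$ be its Haar probability measure.
For $\phi\in\lp^2(\X)$, the average $\int_L\phi\circ l\intd m(l)$ is $L$ invariant, so it lies in $\lp^2(\Z)$, and it has the same integral as $\phi$.
As $\lambda_\Z$ is the product measure, it follows that
\begin{equation}
\label{eqn:haar}
\int_L\int(\phi\circ l)\otimes\psi\intd\lambda\intd m(l)=\int\phi\intd\mu_X\int\psi\intd\mu_Y
\qquad\big(\psi\in\lp^2(\Y)\big).
\end{equation}

Suppose that $u=P_\lambda f$ is not almost periodic.
A bounded subset of a Hilbert space that can be approximated uniformly, to any accuracy, by finite-dimensional subspaces is totally bounded.
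So there is $\epsilon>0$ for which we can recursively choose $g_1,g_2,\ldots\in G$ with each $S^{g_i}u$ at distance more than $2\epsilon$ from the span of its predecessors.
The Gram--Schmidt process turns these bounded functions into bounded orthonormal functions $h_1,h_2,\dots$ such that, with $f_i=T^{g_i}f$,
\[
\ip{P_\lambda f_i}{h_i}=\ip{S^{g_i}u}{h_i}>2\epsilon.
\]

The set $U=\{l\in L:\|f\circ l-f\|<\epsilon\}$ is open and contains the identity, so $m(U)>0$.
Since $L$ commutes with $T$, every $l\in U$ satisfies $\|f_i\circ l-f_i\|<\epsilon$, and hence $\ip{P_\lambda(f_i\circ l)}{h_i}>\epsilon$, for all $i$ at once.
Fix $n\geq1$ and put
\[
F_l=\sum_{i=1}^n(f_i\circ l)\otimes h_i\qquad(l\in L).
\]
For $l\in U$ we have $\int F_l\intd\lambda>n\epsilon$, so $\int F_l^2\intd\lambda>n^2\epsilon^2$ by Cauchy--Schwarz.
Now integrate over $L$, expand the square, and apply \eqref{eqn:haar} with $\phi=f_if_j$ and $\psi=h_ih_j$:
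\[
m(U)\,n^2\epsilon^2
\leq\int_L\int F_l^2\intd\lambda\intd m(l)
=\sum_{i,j=1}^n\ip{f_i}{f_j}\ip{h_i}{h_j}
=n\|f\|^2.
\]
This is false for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:group}]
Let $\lambda$ be a joining of $\X$ and $\Y$ with $V(\lambda)\neq\{0\}$.
If $V(\lambda_\Z)\neq\{0\}$, then $V(\lambda_\Z)$ contains a non-zero almost periodic function, and by \eqref{eqn:monotone} so does $V(\lambda)$.
Otherwise $\lambda_\Z$ is the product measure.
Bounded functions are dense in $\lp^2_0(\X)$, so one of them has non-zero image under $P_\lambda$, and that image is almost periodic by Lemma~\ref{lem:key}.
\end{proof}

\subsection{The property passes to factors}

\begin{proposition}
If $\Z$ is a factor of $\X$ and $\X\in\cC$, then $\Z\in\cC$.
\end{proposition}

\begin{proof}
Let $\eta$ be a joining of $\Z$ and $\Y$.
Disintegrate $\mu_X=\int\mu_z\intd\mu_Z(z)$ over $\Z$ and put $\lambda=\int\mu_z\otimes\delta_y\intd\eta(z,y)$, so that
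\[
\int f\otimes h\intd\lambda=\int\E(f\,|\,\Z)\otimes h\intd\eta
\]
for all bounded $f$ and $h$.
This formula shows that $\lambda$ is a joining of $\X$ and $\Y$ with $P_\lambda f=P_\eta\E(f\,|\,\Z)$.
Since $\E(\cdot\,|\,\Z)$ maps $\lp^2_0(\X)$ onto $\lp^2_0(\Z)$, we have $V(\eta)=V(\lambda)$, and this space has the required property because $\X\in\cC$.
\end{proof}

\subsection{The property is preserved by inverse limits}

\begin{proposition}
If $\X$ is the inverse limit of systems $\X_n\in\cC$, then $\X\in\cC$.
\end{proposition}

\begin{proof}
Let $\lambda$ be a joining of $\X$ and $\Y$ with $V(\lambda)\neq\{0\}$.
Since $\bigcup_n\lp^2_0(\X_n)$ is dense in $\lp^2_0(\X)$, some $V(\lambda_{\X_n})$ is non-zero.
It therefore contains a non-zero almost periodic function, and by \eqref{eqn:monotone} so does $V(\lambda)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:range}, and with it that of Theorem~\ref{thm:main}.

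\section{An application to self-joinings}
\label{sec:self}

\begin{proof}[Proof of Theorem~\ref{thm:self}]
Let $\lambda$ be a joining of $\X$ and $\Y$ that projects to the product measure on $\kron\X\times\kron\Y$.
If $f\in\lp^2_0(\X)$ is almost periodic then so is $P_\lambda f$, whence $\|P_\lambda f\|^2=\int f\otimes P_\lambda f\intd\lambda=0$.
Thus $P_\lambda$ vanishes on $\lp^2_0(\kron\X)$.

Disintegrate $\lambda=\int\lambda_y\otimes\delta_y\intd\mu_Y(y)$ and let $\rho=\int\lambda_y\otimes\lambda_y\intd\mu_Y(y)$.
Then
\[
\int f\otimes f'\intd\rho=\ip{P_\lambda f}{P_\lambda f'}\qquad\big(f,f'\in\lp^2(\X)\big),
\]
so $\rho$ is a joining of $\X$ with itself that projects to the product measure on $\kron\X\times\kron\X$.
By hypothesis $\rho=\mu_X\otimes\mu_X$.
Taking $f'=f\in\lp^2_0(\X)$ gives $P_\lambda f=0$, and so $\lambda=\mu_X\otimes\mu_Y$.
\end{proof}

\begin{thebibliography}{MRR23}

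\bibitem[Ber71]{Ber71}
K.~Berg.
Quasi-disjointness in ergodic theory.
\emph{Trans. Amer. Math. Soc.} 162 (1971), 71--87.

\bibitem[Ber72]{Ber72}
K.~Berg.
Quasi-disjointness, products and inverse limits.
\emph{Math. Systems Theory} 6 (1972), 123--128.

\bibitem[dLG61]{dLG61}
K.~de Leeuw and I.~Glicksberg.
Applications of almost periodic compactifications.
\emph{Acta Math.} 105 (1961), 63--97.

\bibitem[FL10]{FL10}
K.~Fr\k{a}czek and M.~Lema\'nczyk.
A note on quasi-similarity of Koopman operators.
\emph{J. Lond. Math. Soc. (2)} 82 (2010), 361--375.
Numbering as in arXiv:0903.3109.

\bibitem[FMZ26]{FMZ26}
S.~Farhangi, J.~Moreira and R.~Zelada.
Multipliers and disjointness from mixing.
arXiv:2604.12915 (2026).

\bibitem[Fur67]{Fur67}
H.~Furstenberg.
Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation.
\emph{Math. Systems Theory} 1 (1967), 1--49.

\bibitem[Gla03]{Gla03}
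E.~Glasner.
\emph{Ergodic theory via joinings}.
Mathematical Surveys and Monographs 101, American Mathematical Society, 2003.

\bibitem[LPT00]{LPT00}
M.~Lema\'nczyk, F.~Parreau and J.-P.~Thouvenot.
Gaussian automorphisms whose ergodic self-joinings are Gaussian.
\emph{Fund. Math.} 164 (2000), 253--293.

\bibitem[MRR23]{MRR23}
J.~Moreira, F.~K.~Richter and D.~Robertson.
Disjointness for measurably distal group actions and applications.
\emph{Ergodic Theory Dynam. Systems} 43 (2023), 1952--1979.
Numbering as in arXiv:1708.01934.

\end{thebibliography}

\end{document}
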